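# Sharp mean square bounds for the lattice point remainder over small families of shears

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the remainder in counting lattice points in a ball of radius $T$ in $\mathbb R^d$ has mean square $O(T^{d-1})$ over the shears of any lattice. For $d\ge3$ we obtain an asymptotic formula, and the bound persists on every cube of shears of radius $1/T$. For $d\ge4$, the smallest family of shears over which the mean square is $O(T^{d-1+\epsilon})$ for every lattice has exactly $\lfloor d/2\rfloor-1$ parameters.

## 1. Introduction

For $d\ge2$ and $g\in \mathrm{GL}_d(\mathbb R)$ put
$$\mathcal R_T(g)=\#\{v\in\mathbb Z^d:|vg|\le T\}-\frac{\omega_dT^d}{|\det g|},$$
where $\omega_d$ is the volume of the unit ball. For $d\ge5$, Götze [G2] proved that $\mathcal R_T(g)=O(T^{d-2})$, and $\mathbb Z^d$ attains this order. For almost every lattice Schmidt [S] obtained $O(T^{d/2+\epsilon})$, and Götze [G1] conjectured $O(T^{(d-1)/2+\epsilon})$. Mean square bounds of the conjectured strength were found in dimensions two and three in [PT, HIW, Ho].

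Kelmer [K1, K2] reached all dimensions by averaging over shears. Let $U_d$ be the group of unipotent upper triangular matrices. He proved that
$$\int_{U_d(\mathbb Z)\backslash U_d(\mathbb R)}|\mathcal R_T(ug)|^2du\ll_g T^{d-1}\log^2T,\tag{1.1}$$
and that the exponent is sharp for $d=2,3,5$. Let $U_{d,l}$ be the subgroup whose first $l$ columns vanish above the diagonal. For $d\ge4$ he extended (1.1) to $U_{d,l}$ with $l\le d/2$, which still involves about $3d^2/8$ parameters. He asked for the smallest family with such a bound, and suggested that $U_{d,d-1}$ should suffice. We know of no later improvement of these mean square bounds.

Our first result gives the exact size of the integral. Write $g=u_0\,\mathrm{diag}(\lambda_1,\dots,\lambda_d)\,k$ with $u_0\in U_d(\mathbb R)$, $\lambda_i>0$ and $k$ orthogonal, and let $\varphi_d=(d+1)\pi/4$.

**Theorem 1.** *For $d\ge2$ the integral in (1.1) is $O_g(T^{d-1})$. For $d\ge3$ it equals*
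$$\frac{T^{d-1}}{|\det g|^2}\big(V+P(T)^2+o(1)\big)\qquad(T\to\infty),$$
*where*
$$P(T)=\frac2\pi\sum_{m\ge1}\Big(\frac{\lambda_1}m\Big)^{\frac{d+1}2}\cos\Big(\frac{2\pi mT}{\lambda_1}-\varphi_d\Big),$$
$$V=\frac2{\pi^2}\sum_{l=2}^d\pi^{\frac{l-1}2}\frac{\Gamma(\frac{d+2-l}2)}{\Gamma(\frac{d+1}2)}\zeta(d+2-l)\,\lambda_1\cdots\lambda_{l-1}\lambda_l^{d+2-l}>0 .$$

Far less averaging is needed for the upper bound. Identify $U_d(\mathbb R)$ with $\mathbb R^{d(d-1)/2}$ through the matrix entries. A *cube of radius $\rho$* is a ball for the maximum norm, and $\langle\cdot\rangle_Q$ denotes the average over $u$ in the cube $Q$.

**Theorem 2.** *Let $d\ge3$. For every cube $Q$ of radius $\rho\in[1/T,1]$,*
$$\langle|\mathcal R_T(ug)|^2\rangle_Q\ll T^{d-1},$$
*uniformly for $g$ and the centre of $Q$ in compact sets.*

Our main result determines how many parameters are required.

**Theorem 3.** *Let $d\ge3$.*

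*(a) For each $n\ge1$ there is a $C^1$ map $\Phi:[0,1]^n\to U_d(\mathbb R)$ such that, for every $g$ and all $T\ge2$,*
$$\int_{[0,1]^n}|\mathcal R_T(\Phi(s)g)|^2ds\ll_g\begin{cases}T^{d-1}&\text{if } n>\frac{d-3}2,\\[2pt] T^{2d-4-2n}(\log T)^{d+4}&\text{if } n\le\frac{d-3}2.\end{cases}$$

*(b) For each $n\ge0$ and each Lipschitz map $\Phi:[0,1]^n\to\mathrm{GL}_d(\mathbb R)$ there is a $g$ for which this integral is $\gg T^{2d-4-2n}$ along a sequence $T\to\infty$.*

Thus for $d\ge4$, a Lipschitz family with $n$ parameters and mean square $O(T^{d-1+\epsilon})$ for every $g$ exists if and only if $n\ge\lfloor d/2\rfloor-1$. In dimensions four and five a single curve of shears suffices.

The maps in Theorem 3(a) come from a random construction. With one more parameter there is an explicit subgroup, and we can also decide which $U_{d,l}$ satisfy the sharp bound. Let $r=\lfloor d/2\rfloor$ and let $E_{ij}$ be the matrix units.

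**Theorem 4.** *Let $1\le l<d$, and let $I_l(T,g)$ be the mean of $|\mathcal R_T(ug)|^2$ over $U_{d,l}(\mathbb Z)\backslash U_{d,l}(\mathbb R)$.*

*(a) If $l\le d/2$, then $I_l(T,g)\ll T^{d-1}$, uniformly for $g$ in compact sets.*

*(b) Put $h_t=I+\sum_{i=1}^rt_iE_{i,r+i}$. Then $\int_{[0,1]^r}|\mathcal R_T(h_tg)|^2dt$ is $O_g(T^{d-1})$ for even $d$ and $O_{g,\epsilon}(T^{d-1+\epsilon})$ for odd $d$.*

*(c) If $l>d/2$, then $T^{1-d}I_l(T,g)$ is unbounded for some $g$. If $l>(d+3)/2$, then $I_l(T,I)\gg T^{2l-4}$ along a sequence $T\to\infty$.*

In particular, (1.1) fails for $U_{d,d-1}$ by a power of $T$ when $d\ge6$. The two corollaries of [K2] also improve.

**Corollary 5.** *The mean square of $\mathcal R_T$ over any compact subset of $\mathrm{SL}_d(\mathbb Z)\backslash\mathrm{SL}_d(\mathbb R)$ is $O(T^{d-1})$. If $T_k\ge q^k$ with $q>1$, then $\mathcal R_{T_k}\ll T_k^{(d-1)/2}(\log T_k)^{1/2+\epsilon}$ for almost every lattice.*

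**Remark.** We do not prove Götze's conjecture, which concerns all radii at once. We also do not know whether the logarithm in Theorem 3(a) can be removed, or whether $\Phi$ can be taken $C^\infty$.

Several ideas are borrowed. Oscillatory integration over deformations of the lattice is used in [PT, HIW, Ho], and orthogonality in the shear variables in [K1, K2]. The reduction to theta sums is Götze's [G2], and we rely on a mean value theorem from [BGHM]. Combining martingale concentration with a net of parameters follows the approach of Shmerkin and Suomala [SS] to random measures.

## 2. Preliminary estimates

### 2.1. Notation

Vectors are rows, $e(t)=e^{2\pi it}$, and $g^*$ is the inverse transpose of $g$, so the dual of $\Lambda=\mathbb Z^dg$ is $\Lambda^*=\mathbb Z^dg^*$. Implied constants are uniform for $g$ and the centres of cubes in fixed compact sets. We may assume that $T$ is large.

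Multiplying $g$ on the right by an orthogonal matrix changes none of our counts, so in §3 we take $g$ upper triangular. If $Q$ has centre $u_0$ and radius $\rho$, then for $u\in Q$
$$ug=u_0g(I+Y),\qquad Y\text{ strictly upper triangular},\quad |Y|\le C\rho.\tag{2.1}$$
The map $u-u_0\mapsto Y$ is a linear isomorphism, and it and its inverse have bounded norm. Hence the average of a nonnegative function over $Q$ is at most a constant times its average over the ball $|Y|\le C\rho$.

### 2.2. Smoothed sums

Let $\chi_T$ be the indicator of the ball of radius $T$. Fix a smooth even $\phi\ge0$ of integral one, supported in the unit ball. Put $\delta=T^{-d}$ and $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. By Poisson summation,
$$\widetilde{\mathcal R}_T(g):=\sum_{v}(\chi_T*\phi_\delta)(vg)-\frac{\omega_dT^d}{|\det g|}=\frac1{|\det g|}\sum_{v\ne0}\widehat\chi_T(vg^*)\widehat\phi(\delta vg^*).\tag{2.2}$$
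By monotonicity, and with $\delta$ kept fixed,
$$\widetilde{\mathcal R}_{T-\delta}-O(1)\le\mathcal R_T\le\widetilde{\mathcal R}_{T+\delta}+O(1).$$
So it is enough to estimate $\widetilde{\mathcal R}$, and we write $T$ for $T\pm\delta$ when doing so.

The standard asymptotics of Bessel functions give, for $T|y|\gg1$,
$$\widehat\chi_T(y)=T^{\frac{d-1}2}|y|^{-\frac{d+1}2}\,\mathrm{Re}\big(b(T|y|)e(T|y|)\big),\tag{2.3}$$
where $b(t)=\pi^{-1}e^{-i\varphi_d}+O(1/t)$ and $b^{(k)}(t)\ll_k t^{-k}$.

Put $f(x)=(\chi_T*\phi_\delta)(xg)$, and let $\widehat f_S$ be its Fourier transform in a set $S$ of $s\ge1$ coordinates. The sections of $\{|xg|\le T\}$ in these directions are translates of dilates, by factors $O(T)$, of a fixed ellipsoid. Since $J_{s/2}(t)\ll t^{-1/2}$, for $\xi\neq0$ and any $A$ we have
$$|\widehat f_S(\xi)|\ll_A T^{\frac{s-1}2}|\xi|^{-\frac{s+1}2}(1+\delta|\xi|)^{-A},\tag{2.4}$$
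uniformly in the other coordinates.

### 2.3. The derivative along shears

Define $L_yz=(y_iz_j+y_jz_i)_{i<j}$ for $y,z\in\mathbb R^d$. This is the adjoint of the map $S\mapsto yS$ on symmetric matrices with zero diagonal.

**Lemma 2.1.** *Let $d\ge3$ and $|y|=1$. Let $i,j,k$ be distinct indices with $|y_i|$ maximal. Then*
$$|z|\ll|L_yz|+|z_i|,\qquad |y_jy_k|\,|z|\ll|L_yz|.$$
*In particular $d-1$ singular values of $L_y$ are $\gg1$, and the remaining one is $\gg|y_jy_k|$.*

*Proof.* Write $c_{ij}=y_iz_j+y_jz_i$. The first bound follows from $y_iz_l=c_{il}-y_lz_i$. The second then follows from $2y_jy_kz_i=y_kc_{ij}+y_jc_{ik}-y_ic_{jk}$. ∎

### 2.4. Theta sums

Define
$$\mathcal M_H(\tau;\Lambda)=\#\{(x,y)\in\Lambda\times\Lambda^*:\ |x|\le H,\ |\tau x-y|\le1/H\}.$$
We often use the following fact: a translate of a bounded dilate of this region contains $O(\mathcal M_H)$ points of $\Lambda\times\Lambda^*$. To see this, cut it into boundedly many small pieces and take differences within each piece.

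**Lemma 2.2.** *With $\Lambda=\mathbb Z^dg$,*
$$|\mathcal R_T(g)|\ll T^{d/2}+T^{d/2}\int_{1/T}^{T^{d+1}}\mathcal M_T(\tau;\Lambda)^{1/2}\,\frac{d\tau}\tau.$$

*Proof.* Put $z=T^{-2}+i\tau$, $\Theta=\sum_{x\in\Lambda}e^{-\pi z|x|^2}$ and $\Theta_0=z^{-d/2}/|\det g|$. Then
$$\int_0^\infty\mathcal R_{\sqrt\lambda}(g)e^{-\pi z\lambda}d\lambda=\frac{\Theta-\Theta_0}{\pi z}.$$
Smooth in $\lambda$ at scale $\delta$, invert the Laplace transform at $\lambda=T^2\pm\delta$, and use monotonicity. This gives
$$|\mathcal R_T(g)|\ll_A1+\int_{0}^\infty|\Theta-\Theta_0|(1+\delta\tau)^{-A}\frac{d\tau}{|z|}.$$
The range $\tau>T^{d+1}$ is negligible, because $\Theta,\Theta_0\ll T^d$. For $\tau\le1/T$ we have $\mathrm{Re}(1/z)=(T|z|)^{-2}\ge\frac12$, so Poisson summation gives
$$|\Theta-\Theta_0|/|z|\ll|z|^{-d/2-1}e^{-c/(T|z|)^2}\ll T^{d/2+1}.$$
This range contributes $O(T^{d/2})$, and so does $\Theta_0$ on $\tau\ge1/T$. Finally,
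$$|\Theta|^2=\sum_{x\in\Lambda}e^{-\pi|x|^2/(2T^2)}\sum_{w\in\Lambda}e^{-2\pi|w+x/2|^2/T^2}e(-\tau\langle w+x/2,x\rangle).$$
Poisson summation in $w$ yields
$$|\Theta|^2\ll T^d\sum_{x\in\Lambda,\,y\in\Lambda^*}e^{-\frac\pi2(|x|^2/T^2+T^2|\tau x-y|^2)}\ll T^d\mathcal M_T(\tau;\Lambda).\qquad∎$$

For a unimodular lattice $\Delta\subset\mathbb R^d\times\mathbb R^d$, let $\alpha(\Delta)$ be the largest reciprocal covolume of a subgroup of $\Delta$ in its span. By Minkowski's second theorem, $\alpha(\Delta)$ is comparable to the number of points of $\Delta$ in the unit ball. Let $\mathrm{SL}_2(\mathbb R)$ act on $\mathbb R^d\times\mathbb R^d$ as $d$ copies of the standard representation. The mean value theorem of Buterus, Götze, Hille and Margulis [BGHM] states that for $\beta d>2$, all $h\in\mathrm{SL}_2(\mathbb R)$ and all $\Delta$,
$$\int_{\mathrm{SO}(2)}\alpha(hk\Delta)^\beta dk\ll_{\beta,d}\alpha(\Delta)^\beta\|h\|^{\beta d-2}.\tag{2.5}$$

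From now on $\gamma=d/2-2$ if $d\ge5$, and $\gamma>0$ is arbitrarily small if $d=3,4$.

**Lemma 2.3.** *Let $d\ge3$, $\tau_0>0$ and $H\ge H_0:=\max(1,1/\tau_0)$. Then*
$$\int_{\tau_0}^{2\tau_0}\mathcal M_H(\tau;\Lambda)^{1/2}\frac{d\tau}\tau\ll(H/H_0)^\gamma .$$

*Proof.* Put $a_H(x,y)=(x/H,Hy)$, $n_\tau(x,y)=(x,y-\tau x)$ and $\Delta_{H,\tau}=a_Hn_\tau(\Lambda\times\Lambda^*)$. Then $\mathcal M_H(\tau;\Lambda)\asymp\alpha(\Delta_{H,\tau})$.

For $\tau_1\in[\tau_0,2\tau_0]$ the nonzero vectors of $\Delta_{H_0,\tau_1}$ have length $\gg1$. This is clear if $x=0$ or $|x|\ge cH_0$. Otherwise, for small $c$, we have $H_0=1/\tau_0$ and $0$ is the point of $\Lambda^*$ nearest to $\tau_1x$. Then $H_0|y-\tau_1x|\ge|x|\gg1$. Thus $\alpha(\Delta_{H_0,\tau_1})\ll1$.

For $0\le s\le1$ we have
$$\Delta_{H,\tau_1+s/H_0^2}=a_{H/H_0}n_s\Delta_{H_0,\tau_1}.$$
Factor $n_s=p_sk_s$, with $p_s$ upper triangular and $k_s$ a rotation through the angle $\pm\arctan s$. The conjugate $a_{H/H_0}p_sa_{H/H_0}^{-1}$ is bounded. Apply (2.5) with $\beta=(2+\gamma)/d\ge\frac12$. It shows that $\mathcal M_H^{1/2}$ has average $O((H/H_0)^\gamma)$ on $[\tau_1,\tau_1+H_0^{-2}]$. Since $H_0^{-2}\le\tau_0$, covering $[\tau_0,2\tau_0]$ by such intervals completes the proof. ∎

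## 3. Averages over small cubes

Throughout this section $d\ge3$. Let $\mathcal S_N(g)$ be the part of the last sum in (2.2) with $N\le|v|<2N$, and put $\eta=1/(6d+1)$.

**Proposition 3.1.** *If $Q$ has radius $1/T$ and $1\le N\le T^{d+1}$, then*
$$\langle|\mathcal S_N(ug)|^2\rangle_Q\ll T^{d-1}N^{-\eta}.$$

*Proof.* In the coordinates (2.1) the dual vectors are $y(I+Y)^*$, where $y=v(u_0g)^*$. The points $y$ are $\gg1$ apart and satisfy $|y|\asymp N$. Write $(I+Y)^*=I+W/T$. Then $W$ is bounded and strictly lower triangular, and the change of variables has constant Jacobian.

For a set $\mathcal A$ of these points put
$$\Sigma(\mathcal A)=\int\psi(W)\Big|\sum_{y\in\mathcal A}a_y(W)e(\Psi_y(W))\Big|^2dW,\qquad\Psi_y(W)=T|y+yW/T|.$$
Here $\psi\ge0$ is a fixed smooth cutoff, and $a_y$ is the amplitude supplied by (2.2) and (2.3), without the factor $T^{(d-1)/2}$. It and each of its derivatives are $O(N^{-(d+1)/2})$. We must show that $\Sigma\ll N^{-\eta}$ for the set of all $y$.

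The gradient $\nabla_W\Psi_y$ is homogeneous of degree one in $y$. At $W=0$ it equals $(y_iy_j/|y|)_{i>j}$. The differential of this last map at a unit vector $\nu$ is
$$D_\nu z=L_\nu z',\qquad z'=z-\tfrac12\langle\nu,z\rangle\nu,\qquad |z'|\asymp|z|.$$
Suppose the directions of $y$ and $y'$ lie within a small distance $\sigma$ of $\nu$. Integrating along the segment from $y'$ to $y$ gives
$$\nabla(\Psi_y-\Psi_{y'})=D_\nu(y-y')+O\big((\sigma+1/T)|y-y'|\big),\tag{3.1}$$
and all higher derivatives of $\Psi_y-\Psi_{y'}$ are $O(|y-y'|)$.

Suppose that $\mathcal A$ lies in such a cone, that $0<\mu\le1$, and that $|\nabla(\Psi_y-\Psi_{y'})|\gg\mu|y-y'|$ for all $y,y'\in\mathcal A$ with $|y-y'|\ge C$. By non-stationary phase [H, Theorem 7.7.1], the pair $y,y'$ contributes
$$O\big(N^{-d-1}(1+\mu^2|y-y'|)^{-d-1}\big).$$
Summing over pairs, we get
$$\Sigma(\mathcal A)\ll\mu^{-2d}|\mathcal A|N^{-d-1}.\tag{3.2}$$

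Put $\kappa=N^{-\eta}$, so that $\kappa^2\ge T^{-1/2}$. Call $y$ *regular* if $|y_j|\ge\kappa|y|$ for all $j$.

Divide the regular points among $O(\kappa^{-2d})$ cones with $\sigma=c\kappa^2$ and regular axes $\nu$. Lemma 2.1 gives $|D_\nu z|\gg\kappa^2|z|$. For small $c$, (3.1) then shows that (3.2) applies in each cone with $\mu=\kappa^2$. By Cauchy–Schwarz over the cones, the regular points have $\Sigma\ll\kappa^{-6d}N^{-1}=\kappa$.

There are $O(\kappa N^d)$ other points. Divide them among $O(1)$ cones with $\sigma$ a small constant. For each axis $\nu$, Lemma 2.1 provides a bounded linear form $\ell$ with $|z|\ll|D_\nu z|+|\ell(z)|$. Cut the cone into $O(N)$ slabs $t\le\ell(y)<t+1$. In each slab (3.2) applies with $\mu=1$. By Cauchy–Schwarz over the slabs, these points have $\Sigma\ll N\cdot\kappa N^d\cdot N^{-d-1}=\kappa$. ∎

On smaller cubes the mean square can be larger, and the next estimate controls it.

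**Proposition 3.2.** *If $Q$ has radius $\rho=1/(TM)$ with $M\ge1$, then*
$$\langle|\mathcal R_T(ug)|^2\rangle_Q\ll T^d\min(M,T)^{2\gamma}\log^5T.$$

*Proof.* For $M\ge T$ the bound holds pointwise by Lemmas 2.2 and 2.3.

Let $\Lambda=\mathbb Z^du_0g$ be the lattice at the centre of $Q$. We claim that, for any $M\ge1$, if $\tau\in[\tau_0,2\tau_0]$ and $H:=M/\tau_0$ lies in $[1,T]$, then
$$\langle\mathcal M_T(\tau;\mathbb Z^dug)\rangle_Q\ll\mathcal M_H(\tau;\Lambda)\log^3T.\tag{3.3}$$

Use (2.1) and put $S=Y+Y^t$. A pair counted on the left comes from some $(x,y)\in\Lambda\times\Lambda^*$ with $|x|\ll T$ and
$$|\tau x(I+S+YY^t)-y|\ll1/T.$$
Since $|\tau xYY^t|\ll\rho/H\le1/T$, we obtain
$$|\tau x-y+\tau xS|\ll1/T,\qquad\text{and hence}\qquad|\tau x-y|\ll1/H.\tag{3.4}$$

Let $\sigma_1,\dots,\sigma_d$ be the singular values of $S\mapsto xS$. For fixed $(x,y)$, the proportion of $Y$ satisfying (3.4) is $\ll\prod_l\min(1,H/\sigma_l)$. Put $p=x/H$. By Lemma 2.1, for suitable $j\neq k$ this proportion is
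$$\ll(1+|p|)^{1-d}\min\Big(1,\frac{|p|}{|p_jp_k|}\Big)\ll w(p):=\sum_{j\ne k}\frac{(1+|p|)^{2-d}}{(1+|p_j|)(1+|p_k|)}.$$
The number of pairs with $|\tau x-y|\ll1/H$ and $p$ in a given unit cube is $O(\mathcal M_H(\tau;\Lambda))$. Summing over dyadic shells gives $\sum_{p\in\mathbb Z^d,\,|p|\ll T}w(p)\ll\log^3T$. This proves (3.3).

Now let $M\le T$. Split the integral in Lemma 2.2 into $O(\log T)$ ranges $[\tau_0,2\tau_0]$ with $\tau_0\ge1/T$. It suffices to show that each contributes $O(M^\gamma\log^{3/2}T)$ to the normalized $L^2(Q)$ norm of that integral.

- If $\tau_0\le M/T$, Lemma 2.3 gives the pointwise bound $(T\tau_0)^\gamma\le M^\gamma$.
- If $M/T<\tau_0\le M$, use Minkowski's inequality, (3.3) and Lemma 2.3, noting that $1\le H/H_0\le M$.
- If $\tau_0>M$, cover $Q$ by cubes of radius $1/(T\tau_0)$. On these (3.3) holds with $H=1$, and $\mathcal M_1\ll1$. ∎

## 4. Proof of main results

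**Proof of Theorem 2.** The terms of (2.2) with $|v|>T^{d+1}$ are negligible. Summing Proposition 3.1 over dyadic $N$ proves the theorem for $\rho=1/T$. Larger cubes are covered by cubes of that radius with bounded overlap. ∎

**Proof of Theorem 3(a).** We construct $\Phi$ at random, prove a large deviation bound for each fixed $(T,g)$, and then take a union bound.

*The construction.* Fix a smooth $\psi$ with $0\le\psi\le1$, supported in $(-1,2)^n$ and equal to $1$ on $[0,1]^n$. Let $w_{j,k}$, for $j\ge1$ and $k\in\mathbb Z^n$, be independent and uniform in $[-1,1]^{d(d-1)/2}$. Put $\rho_j=2^{-j}j^{-2}$ and
$$\Phi(s)=\sum_{j\ge1}\rho_j\sum_k\psi(2^js-k)\,w_{j,k}.$$
Since $\sum2^j\rho_j<\infty$, this is always a $C^1$ map, with values in a fixed compact subset of $U_d(\mathbb R)$.

*Local averages.* Fix $T$ and $g$, and put $G(u)=|\mathcal R_T(ug)|^2$. Let $A(\rho)$ be the supremum of $\langle G\rangle_Q$ over cubes of radius $\rho$ centred in a sufficiently large fixed compact set. Theorem 2 gives $A(\rho)\ll T^{d-1}$ for $1/T\le\rho\le1$. For $\rho\le1/T$ we claim
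$$A(\rho)\ll\begin{cases}T^{d-1}\min(\rho^{-1},T^2)^{(d-3)/2}\log^5T&(d\ge5),\\ T^{d-1+\epsilon}\rho^{-6/7}&(d=3,4).\end{cases}\tag{4.1}$$

Write $\rho=1/(TM)$. For $d\ge5$, use Proposition 3.2 and the inequality $TM^{d-4}\le(TM)^{(d-3)/2}$, valid for $M\le T$. For $d\le4$, Proposition 3.2 gives $A(\rho)\ll T^{d+\epsilon}$. Enlarging the cube to radius $1/T$ gives $A(\rho)\ll T^{d-1}M^6$. Now use $\min(T,M^6)\le(TM)^{6/7}$.

*Concentration.* Let $Z=\int G(\Phi(s))\,ds$. Let $\mathcal F_j$ be generated by the $w_{i,k}$ with $i\le j$, and put $Z_j=\mathbb E[Z\mid\mathcal F_j]$.

For each $s$, some $w_{j+1,k}$ occurs in $\Phi(s)$ with coefficient exactly $\rho_{j+1}$. Conditioning on all the other variables shows that
$$0\le\mathbb E[G(\Phi(s))\mid\mathcal F_j]\le A(\rho_{j+1}).$$
Let $j_0$ be the largest index with $\rho_{j_0+1}\ge1/T$. Then $2^{j_0}\asymp T/\log^2T$, and $Z_{j_0}\le A_0$ surely, with a deterministic $A_0\ll T^{d-1}$. Put
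$$b_j=2^{-jn}A(\rho_{j+1}),\qquad B=\sum_{j>j_0}b_j.$$

Splitting $[0,1]^n$ into the cells $2^{-j}(k+[0,1]^n)$ writes $Z_j=\sum_kZ_{j,k}$ with $0\le Z_{j,k}\le b_j$. Given $\mathcal F_{j-1}$, the variable $Z_{j,k}$ depends only on the $w_{j,k'}$ with $|k'-k|_\infty\le1$. So the variables with $k$ in one residue class modulo $3$ are conditionally independent.

Apply Hölder's inequality over the $3^n$ classes, together with $e^x\le1+x+x^2$ on $[0,1]$. For $0\le3^n\lambda b_j\le1$ this gives
$$\mathbb E[e^{\lambda Z_j}\mid\mathcal F_{j-1}]\le\exp\big(\lambda(1+3^n\lambda b_j)Z_{j-1}\big).$$
Start from $\lambda=(4\cdot3^nB)^{-1}$ and iterate downwards from any index to $j_0$. The parameter never exceeds $2\lambda$, because
$$\prod_{j>j_0}(1+2\cdot3^n\lambda b_j)\le e^{1/2}<2.$$
Since $Z_j\to Z$ almost surely, $\mathbb Ee^{\lambda Z}\le e^{2\lambda A_0}$. Therefore
$$\mathbb P\big(Z>2A_0+4\cdot3^nBt\big)\le e^{-t}\qquad(t>0).\tag{4.2}$$

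If $n>(d-3)/2$, then $n$ exceeds the exponent of $\rho^{-1}$ in (4.1), and so $B\ll T^{d-1-c}$ for some $c>0$.

If $n\le(d-3)/2$, then $d\ge5$. For $2^j\le T^2$, (4.1) gives $b_j\ll j^{2n}T^{2d-4-2n}\log^5T$. For larger $j$ it gives $b_j\ll2^{-jn}T^{2d-4}\log^5T$. Hence $B\ll T^{2d-4-2n}(\log T)^{2n+6}$.

Take $t=C\log T$ in (4.2). In both cases, for any fixed $C$, the asserted bound holds outside an event of probability at most $T^{-C}$.

*All $g$ and $T$ at once.* Fix a compact set $\mathcal K\subset\mathrm{GL}_d(\mathbb R)$. For each dyadic $X$ choose an $X^{-d}$-net of $[X/2,4X]\times\mathcal K$ of product form. It has $X^{O(1)}$ points. For large $C$, the Borel–Cantelli lemma shows that almost surely the bound holds at all net points once $X$ is large.

Given $T\in[X,2X]$ and $g\in\mathcal K$, choose net points $(T_\pm,g')$ with $|g-g'|\ll X^{-d}$ and $T_\pm=T+O(X^{1-d})$, such that
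$$\{|xg'|\le T_-\}\subset\{|xg|\le T\}\subset\{|xg'|\le T_+\}.$$
The three volumes differ by $O(1)$. So for every shear $u$,
$$|\mathcal R_T(ug)|\le|\mathcal R_{T_-}(ug')|+|\mathcal R_{T_+}(ug')|+O(1).$$
Exhausting $\mathrm{GL}_d(\mathbb R)$ by countably many compact sets completes the proof. ∎

**Proof of Theorem 3(b).** We localize the classical gap argument for $\mathbb Z^d$. Take $g=\Phi(0)^{-1}$ and a large integer $k$. For $|s|\le c/k$ we have $\Phi(s)g=I+O(c/k)$. If $c$ is small, $\mathbb Z^d\Phi(s)g$ then has no vector of squared length in $[k+\frac14,k+\frac34]$.

The counts at the radii $T_\pm=(k+\frac12\pm\frac14)^{1/2}$ therefore agree, while the volumes differ by $\asymp k^{d/2-1}$. So $|\mathcal R_{T_-}|+|\mathcal R_{T_+}|\gg k^{d/2-1}$ on a set of $s$ of measure $\gg k^{-n}$. For one of the two radii the mean square is $\gg k^{d-2-n}$, as required. ∎

**Proof of Theorem 4(a).** Put $b=d-r$. We first average over the matrices $h_X=\begin{pmatrix}I_r&X\\0&I_b\end{pmatrix}$ with $X\in[0,1]^{r\times b}$. Let $f$ be as in §2.2, and let $\widehat f_S(k;m)$ be its transform in the last $b$ variables. Then
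$$\sum_vf(vh_X)=\sum_{k\in\mathbb Z^r}\sum_{m\in\mathbb Z^b}\widehat f_S(k;m)\,e(kXm^t).$$

The terms with $m=0$ sum to $\sum_{w\in\mathbb Z^r}\widehat f(w,0)$. By (2.4) this is the volume plus $O(T^{(d-1)/2})$, because $r<(d+1)/2$.

The terms with $k=0$ and $m\ne0$ sum to a smoothed lattice remainder in dimension $b$. This is trivially $O(T^{b-1})$, and $b-1\le(d-1)/2$.

Two of the remaining terms are orthogonal unless $k_im_j=k_i'm_j'$ for all $i,j$. In that case
$$m=pm_0,\quad m'=qm_0,\quad k=qk_0,\quad k'=pk_0,$$
with $p,q$ coprime and $0<|k_0|\ll T/\max(|p|,|q|)$. By (2.4), the mean square of these terms is
$$\ll T^{b-1}\sum_{m_0\ne0}|m_0|^{-b-1}\sum_{p,q\ge1}(pq)^{-\frac{b+1}2}\Big(\frac T{\max(p,q)}\Big)^r\ll T^{d-1}.$$

Since $l\le r$, each $h_X$ lies in $U_{d,l}$. By invariance of Haar measure,
$$I_l(T,g)\le\int_\Omega\int|\mathcal R_T(h_Xug)|^2dX\,du$$
for a suitable compact $\Omega\subset U_{d,l}(\mathbb R)$. Apply the bound just proved with $ug$ in place of $g$. ∎

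**Proof of Theorem 4(b).** Let $\iota=d-2r\in\{0,1\}$, and pair the coordinates $i$ and $r+i$. The sum $\sum_vf(vh_t)$ is the integral of $f$ against a product measure.

The factor belonging to the $i$th pair $(x,y)$ is $\sum_{k,m}\delta_{(k,m+kt_i)}$. By Poisson summation it equals $\mu_1+\mu_2+\mu_3$, where
$$\mu_1=\sum_{w}e(wx)\,dx\,dy,\qquad\mu_2=\delta_0\otimes\sum_{m\ne0}e(my)\,dy,\qquad\mu_3=\sum_{km\ne0}e(-kmt_i)\,\delta_k\otimes e(my)\,dy.$$
The measure $\mu_2$ is counting measure minus Lebesgue measure on a line, so it has total variation $O(T)$ on the relevant range. If $\iota=1$, the last coordinate contributes the factor $\sum_{m_0}e(m_0y)\,dy$.

Expand the product. Let $I,J,K$ be the sets of pairs carrying $\mu_1,\mu_2,\mu_3$ respectively. The corresponding term involves the Fourier transform of $f$ in $s=2|I|+|K|+\iota$ variables, and
$$2|J|+s+|K|=d.$$

Suppose first that $K\ne\emptyset$. The term has the form
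$$\sum_{k,m}c(k,m)\,e\Big(-\sum_{i\in K}k_im_it_i\Big),$$
with all $k_i,m_i$ nonzero and $|k|\ll T$. Sum (2.4) over the $|I|+\iota$ frequencies $w$ and $m_0$. This gives
$$|c(k,m)|\ll T^{|J|+\frac{s-1}2}|m|^{-\frac{|K|+1-\iota}2}(1+\delta|m|)^{-A}\ll T^{|J|+\frac{s-1}2+\iota\epsilon}\prod_{i\in K}|m_i|^{-\frac12-\epsilon'}$$
for some $\epsilon'>0$. When $\iota=0$, this $\epsilon'$ depends only on $d$.

For nonzero integers $m,m'$, the equation $km=k'm'$ has $O\big(T\gcd(m,m')/\max(|m|,|m'|)\big)$ solutions with $0<|k|,|k'|\ll T$. Moreover,
$$\sum_{m,m'\ge1}\frac{\gcd(m,m')}{(mm')^{1/2+\epsilon'}\max(m,m')}\le\zeta(1+2\epsilon')\sum_{p,q\ge1}(pq)^{-1-\epsilon'}<\infty.$$
So the mean square of the term is $\ll T^{2|J|+s-1+|K|+2\iota\epsilon}=T^{d-1+2\iota\epsilon}$.

Now suppose $K=\emptyset$. By (2.4), the nonzero frequencies $(w,m_0)$ contribute $O(T^{(d-1)/2}(\log T)^\iota)$. The zero frequency is the main term if $J=\emptyset$. If $J\ne\emptyset$, write one factor $\mu_2$ as its Fourier series and use (2.4) in $s+1$ variables. The zero frequency then contributes
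$$O(T^{|J|-1+s/2}\log T)=O(T^{(d-2)/2}\log T).\qquad∎$$

**Proof of Theorem 4(c).** Take $g=\mathrm{diag}(g_0,I_{d-l})$ with $g_0\in\mathrm{SL}_l(\mathbb R)$. Let $k\in\mathbb Z^l$ consist of the first $l$ coordinates of $v$. For $k\ne0$, averaging over $U_{d,l}$ turns the sum over the other coordinates into an integral. The points with $k=0$ contribute $O(T^{d-l})$. Hence the mean of $\mathcal R_T(ug)$ is $E(T)+O(T^{d-l})$, where
$$E(T)=\omega_{d-l}\sum_{k\in\mathbb Z^l}(T^2-|kg_0|^2)_+^{(d-l)/2}-\omega_dT^d.$$
By Cauchy–Schwarz it suffices to bound $|E|$ from below.

Let $l>(d+3)/2$ and $g_0=I$. Then
$$\int_0^\infty E(\sqrt\lambda)e^{-z\lambda}d\lambda=\frac1z\Big(\frac\pi z\Big)^{\frac{d-l}2}\bigg(\Big(\sum_{k\in\mathbb Z}e^{-zk^2}\Big)^l-\Big(\frac\pi z\Big)^{l/2}\bigg).$$
At $z=\sigma+2\pi i$ the right side has size $\asymp\sigma^{-l/2}$ as $\sigma\to0^+$. This rules out $E(T)=o(T^{l-2})$. Since $d-l<l-2$, the second assertion follows.

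For the first assertion let $l\ge(d+1)/2$. List the primitive vectors of $\mathbb Z^lg_0^*$, one from each pair $\pm y$, as $y_1,y_2,\dots$. We choose $g_0$ so that their lengths are linearly independent over $\mathbb Q$.

Almost every $g_0$ has this property. Otherwise, by analyticity and homogeneity, some relation $\sum c_j\sqrt{q(v_j)}=0$ would hold for all positive definite forms $q$, with pairwise non-proportional $v_j$ and $c_1\ne0$. Let $q$ approach a semidefinite form with kernel $\mathbb Rv_1$. Only the first term then has unbounded derivative, which is a contradiction.

Fix a nonnegative $\psi\in C_c^\infty(1,2)$ of integral one, and put
$$\mathbb M(F)=\lim_{X\to\infty}X^{-1}\int F(T)\psi(T/X)\,dT.$$
By Poisson summation, $E(T)=\sum_{y\ne0}\widehat\chi_T(y,0)$ as a distribution in $T$, the sum running over $\mathbb Z^lg_0^*$. The mean $\mathbb M(T^{-(d-1)/2}E(T)e(\lambda T))$ can be computed termwise from (2.3). Indeed, integration by parts shows that a term with $|y|\ne|\lambda|$ contributes $O_{A,\lambda}((X|y|)^{-A})$.

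Consider the Riesz product
$$K_J(T)=\prod_{j\le J}\big(1+\cos(2\pi T|y_j|-\varphi_d)\big)\ge0.$$
Linear independence gives
$$\mathbb M(K_J)=1,\qquad\mathbb M\big(T^{-\frac{d-1}2}E\,K_J\big)=\frac1\pi\sum_{j\le J}|y_j|^{-\frac{d+1}2}.$$
The last sum tends to infinity with $J$, because $l\ge(d+1)/2$. So $T^{-(d-1)/2}E(T)$ is unbounded, while $d-l\le(d-1)/2$. ∎

**Proof of Theorem 1.** The upper bound is Theorem 4(a) with $l=1$.

Let $d\ge3$. By invariance we may take $g=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ and integrate over the unit cube in $U_d(\mathbb R)$. Put $y_v=v(ug)^*$. For fixed dyadic $N$, Proposition 3.1, (2.3) and §2.2 show that, as $T\to\infty$,
$$\bigg\|\frac{\det g}{T^{(d-1)/2}}\mathcal R_T(ug)-\frac1\pi\sum_{0<|v|<N}\frac{\cos(2\pi T|y_v|-\varphi_d)}{|y_v|^{(d+1)/2}}\bigg\|_2\ll N^{-\eta/2}+o(1).\tag{4.3}$$
The vectors $v\in\mathbb Z e_1$ have $y_v=v/\lambda_1$, independently of $u$. Their terms form a partial sum of $P(T)$.

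Let $v\notin\mathbb Ze_1$, and let $v_l$ be its last nonzero coordinate, so that $l\ge2$. We claim that $|y_v|\pm|y_{v'}|$ is not constant in $u$, unless the sign is minus and $v'=\pm v$.

Suppose it equals a constant $c$. For $i>j$ and $s\in\mathbb R$, there is a change of $u$ that replaces every dual vector $y$ by $y+sy_ie_j$. Take $(i,j)=(l,1)$. Then $|y_v|^2$ is a quadratic polynomial in $s$ with no real zero. If $c\neq0$, squaring the relation shows that $|y_v|$ is a polynomial in $s$, which is impossible. So $c=0$ and $|y_v|^2\equiv|y_{v'}|^2$. Comparing the coefficients of $1$, $s$ and $s^2$ for all $i>j$ gives $y_{v'}=\pm y_v$. This proves the claim.

A nonconstant real analytic function pushes Lebesgue measure forward to an absolutely continuous measure. By the Riemann–Lebesgue lemma, all terms with nonconstant phase in the square of the finite sum in (4.3) have integral $o(1)$. Letting $T\to\infty$ and then $N\to\infty$ gives the asserted formula with
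$$V=\frac1{\pi^2}\sum_{v\notin\mathbb Ze_1}\int|y_v|^{-d-1}du.$$
Group the vectors according to $l$ and $m=v_l$, and unfold the sum over $v_1,\dots,v_{l-1}$. This gives
$$V=\frac1{\pi^2}\sum_{l=2}^d\lambda_1\cdots\lambda_{l-1}\sum_{m\ne0}\int_{\mathbb R^{l-1}}\big(|t|^2+m^2/\lambda_l^2\big)^{-\frac{d+1}2}dt.$$
Evaluating the beta integral yields the stated value. ∎

**Proof of Corollary 5.** As in [K2], write Haar measure in Iwasawa coordinates. The first assertion then follows from Theorem 4(a) with $l=1$, which is uniform in $g$. By Chebyshev's inequality, the part of a compact set on which $|\mathcal R_{T_k}|>T_k^{(d-1)/2}(\log T_k)^{1/2+\epsilon}$ has measure $O(k^{-1-2\epsilon})$. The Borel–Cantelli lemma gives the second assertion. ∎
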